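\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\q}{\mathbf{q}}
\DeclareMathOperator{\sgrad}{sgrad}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Alt}{Alt}

\title{A short proof of the curvature formula\\ for Poisson pencils in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The curvature form of a generic Poisson pencil on a $3$-manifold is the pullback of the Blaschke curvature of a planar web. Izosimov found an explicit formula for this form in terms of the brackets. We give a short proof of his formula by restricting the structure equations of the web to coordinate surfaces. Each term then comes from one exterior differentiation. The same equations yield his description of the curvature form through the Ricci tensor of a compatible connection.
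\end{abstract}
\centerline{MSC: 37K10, 53D17, 53A60}

\section{Introduction}
A \textit{Poisson pencil} is a two-dimensional linear space of Poisson brackets. Such spaces entered the theory of integrable systems with the work of F.~Magri \cite{Magri} and of I.~Gelfand and I.~Dorfman \cite{GD}. A pencil is \textit{flat} if there are local coordinates in which all its brackets have constant coefficients.

In odd dimension, I.~Gelfand and I.~Zakharevich \cite{GZ} related flatness to the geometry of a web built from Casimir functions. On a $3$-manifold this is a planar $3$-web, and the obstruction to flatness is the pullback $\Theta$ of its Blaschke curvature. Casimir functions can seldom be found explicitly. Nevertheless, A.~Izosimov \cite{Iz} expressed $\Theta$ directly through the brackets (Theorem~\ref{main} below). His proof transforms a mixed derivative from Casimir coordinates to the given ones and then eliminates two integrating factors from the result.

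There is another known description of $\Theta$. In dimension three, Poisson brackets correspond to integrable $1$-forms, see H.~G\"umral and Y.~Nutku \cite{GN}. The forms $\alpha,\beta$ corresponding to two generators of a generic pencil satisfy
\[
\dd\alpha=\gamma\wedge\alpha,\qquad \dd\beta=\gamma\wedge\beta
\]
for a unique $1$-form $\gamma$. On a surface these are the classical structure equations of a $3$-web \cite{Blaschke}, \cite[\S1.2.2]{PP}. For pencils of integrable forms they appear in the work of D.~Cerveau \cite{Cerveau}. Izosimov \cite[\S6]{Iz2} and F.-J.~Turiel \cite[Proposition~2 and Remark~1]{Turiel} use $\gamma$ to test flatness. Both remark that $\dd\gamma$ is a constant multiple of $\Theta$, without giving the computation or the constant. We know of no written derivation of the explicit formula other than the original one.

Our observation is that one need not find $\gamma$ in three variables in order to obtain that formula. The $\dd x\wedge\dd y$ coefficient of $\dd\gamma$ is determined on the surfaces $z=\mathrm{const}$. If $\alpha,\beta$ form a coframe on such a surface, the coefficients of $\gamma$ in this coframe are, up to sign, the two quotients in Izosimov's formula. Each term of the formula is therefore the classical coframe expression for the curvature of a planar web \cite{Blaschke,GL}. The restriction step is what is new here. The classical facts it relies on take a few lines, and we prove them too.

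We also prove the second theorem of \cite{Iz}, which relates $\Theta$ to compatible connections (Theorem~\ref{conn}). Its curvature identity is left in \cite{Iz} to a calculation in coordinates.

\section{Basics of Poisson pairs}
All objects are smooth, and all arguments are local. We write $\{\,,\}_\p$ and $\{\,,\}_\q$ for the brackets of Poisson tensors $\PP$ and $\QQ$.

\begin{definition}
Poisson tensors $\PP,\QQ$ form a \textit{Poisson pair} if $\PP+\QQ$ is also Poisson. On a $3$-manifold, the pair and the pencil it spans are \textit{generic} if $\PP,\QQ$ are linearly independent at each point.
\end{definition}

Fix coordinates $x,y,z$ and let $\Omega=\dd x\wedge\dd y\wedge\dd z$. Contracting $\PP$ and $\QQ$ with $\Omega$ gives the $1$-forms
\begin{equation}\label{forms}
\alpha=\sum_\circlearrowleft\{x,y\}_\p\,\dd z,\qquad
\beta=\sum_\circlearrowleft\{x,y\}_\q\,\dd z,
\end{equation}
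where $\circlearrowleft$ indicates a cyclic sum in $x,y,z$. The pair is generic exactly when $\alpha\wedge\beta$ has no zeros. We have
\begin{equation}\label{bracket}
\{\varphi,\psi\}_\p\,\Omega=\dd\varphi\wedge\dd\psi\wedge\alpha,\qquad
\{\varphi,\psi\}_\q\,\Omega=\dd\varphi\wedge\dd\psi\wedge\beta,
\end{equation}
as one sees by taking coordinate functions for $\varphi,\psi$. In particular, $\varphi$ is a Casimir function of $\PP$ if and only if $\dd\varphi\wedge\alpha=0$. The same holds for $\QQ$ with $\beta$, and for $\PP+\QQ$ with $\alpha+\beta$.

\section{Webs and the Gelfand--Zakharevich reduction}
A planar \textit{$3$-web} is a triple of pairwise transverse foliations by curves. Locally it consists of the level curves of two coordinates $f,g$ and of a function $h(f,g)$ whose partial derivatives $h_f,h_g$ have no zeros.

\begin{definition}
The \textit{Blaschke curvature form} of this web is
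\[
\theta=2k_{fg}\,\dd f\wedge\dd g,\qquad\text{where } k=\log|h_g/h_f|.
\]
\end{definition}
Normalizations of $\theta$ vary. This one is the starting point of the proof in \cite{Iz}.

Let $(\PP,\QQ)$ be a generic pair. The tensors $\PP,\QQ,\PP+\QQ$ have constant rank two, so by the Darboux theorem they have local Casimir functions $f,g,h$ without critical points. By \eqref{bracket},
\[
\alpha=\lambda\,\dd f,\qquad \beta=\mu\,\dd g,\qquad \dd h=\rho\,(\lambda\,\dd f+\mu\,\dd g)
\]
for some nowhere vanishing functions $\lambda,\mu,\rho$. Hence $\pi=(f,g)$ is a submersion, $h$ is locally a function of $f,g$ with $h_f,h_g\neq0$, and
\begin{equation}\label{ratio}
h_g/h_f=\mu/\lambda .
\end{equation}
So $f,g,h$ define a $3$-web on the image of $\pi$, called the \textit{reduction} of the pair.

\section{The curvature formula}
\begin{definition}[\cite{Iz}]
The \textit{curvature form} of a generic pair is $\Theta=\pi^*\theta$, where $\theta$ is the Blaschke curvature form of its reduction.
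\end{definition}

We use the notation
\[
\Delta_z=\{z,x\}_\p\{z,y\}_\q-\{z,y\}_\p\{z,x\}_\q,\qquad
\sgrad_\p z=\PP\,\dd z=\{x,z\}_\p\,\partial_x+\{y,z\}_\p\,\partial_y,
\]
together with its analogues for $\QQ$ and for cyclic permutations of $x,y,z$. The divergence is $\Div V=\sum\partial V^i/\partial x^i$.

\begin{theorem}[Izosimov \cite{Iz}]\label{main}
In any local coordinates $x,y,z$, the curvature form of a generic Poisson pair on a $3$-manifold is
\begin{equation}\label{formula}
\Theta=2\sum_\circlearrowleft\left(
\left\{z,\frac{\Div(\sgrad_\q z)}{\Delta_z}\right\}_{\!\p}
-\left\{z,\frac{\Div(\sgrad_\p z)}{\Delta_z}\right\}_{\!\q}
\right)\dd x\wedge\dd y .
\end{equation}
At a point where one of $\Delta_x,\Delta_y,\Delta_z$ vanishes, the corresponding summand is read as zero.
\end{theorem}
We prove this in Section~\ref{proofmain}. The following example checks the sign.

\begin{example}
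Take $h(x,y)$ with $h_x,h_y>0$, and put $k=\log(h_y/h_x)$. Let $\{y,z\}_\p=1$ and $\{z,x\}_\q=e^k$, the remaining brackets of coordinates being zero. This is a generic pair with Casimir functions $x,y,h$, so $\Theta=2k_{xy}\,\dd x\wedge\dd y$ by definition. Here $\Delta_x=\Delta_y=0$, $\Delta_z=e^k$, $\sgrad_\p z=\partial_y$ and $\sgrad_\q z=-e^k\partial_x$. The coefficient in \eqref{formula} is $2\{z,-k_x\}_\p=2k_{xy}$, as it should be.
\end{example}

\begin{remark}
Thus $\PP\,\dd z$ has to be read as the matrix $(\{x^i,x^j\}_\p)$ times the column $\dd z$. For a Lie--Poisson bracket this gives $\Div(\sgrad z)=-\tr\ad z$. The Lie algebra specializations in the arXiv version of \cite{Iz} use $+\tr\ad z$ and so compute $-\Theta$. This has no effect on conclusions about flatness.
\end{remark}

\section{Connections compatible with a Poisson pair}
A connection $\nabla$ is \textit{compatible} with $(\PP,\QQ)$ if $\nabla\PP=\nabla\QQ=0$. Our conventions are
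\[
R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]},\qquad \Ric(X,Y)=\tr\bigl(Z\mapsto R(Z,X)Y\bigr),
\]
$\Alt B(X,Y)=\frac12\bigl(B(X,Y)-B(Y,X)\bigr)$, and $\xi\wedge\eta=\xi\otimes\eta-\eta\otimes\xi$ for $1$-forms.

\begin{theorem}[Izosimov \cite{Iz}]\label{conn}
For a generic Poisson pair on a $3$-manifold:
\begin{enumerate}
\item compatible torsion-free connections exist locally and are not unique;
\item each of them satisfies $\Theta=-4\Alt\Ric$.
\end{enumerate}
\end{theorem}
We prove this in Section~\ref{proofconn}.

\section{Proof of Theorem \ref{main}}\label{proofmain}
By \eqref{ratio}, $\dd\log|\mu|-\dd\log|\lambda|=k_f\,\dd f+k_g\,\dd g$. So we may set
\[
\gamma=\dd\log|\lambda|+k_f\,\dd f=\dd\log|\mu|-k_g\,\dd g .
\]
Wedging the first expression with $\alpha=\lambda\,\dd f$, wedging the second with $\beta=\mu\,\dd g$, and differentiating either one, we get
\begin{equation}\label{structure}
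\dd\alpha=\gamma\wedge\alpha,\qquad \dd\beta=\gamma\wedge\beta,\qquad \Theta=-2\,\dd\gamma .
\end{equation}

By cyclic symmetry, it suffices to find the $\dd x\wedge\dd y$ coefficient of $\Theta$. By definition $\Theta$ is a multiple of $\dd f\wedge\dd g$, hence of $\alpha\wedge\beta=\sum_\circlearrowleft\Delta_z\,\dd x\wedge\dd y$. So this coefficient is zero wherever $\Delta_z=0$.

Near a point where $\Delta_z\ne0$, \emph{restrict all forms to the surface $z=\mathrm{const}$} through that point. Restriction preserves the $\dd x\wedge\dd y$ coefficient and the equations \eqref{structure}. On the surface $\alpha=\{z,x\}_\p\,\dd y-\{z,y\}_\p\,\dd x$, so that
\begin{equation}\label{slice}
\dd\alpha=-\Div(\sgrad_\p z)\,\dd x\wedge\dd y,\qquad
\dd\varphi\wedge\alpha=\{z,\varphi\}_\p\,\dd x\wedge\dd y
\end{equation}
for every function $\varphi$, and likewise for $\beta$ and $\QQ$. Since $\alpha\wedge\beta=\Delta_z\,\dd x\wedge\dd y\neq0$, we can write $\gamma=v\beta-u\alpha$. Then \eqref{structure} reads $\dd\beta=-u\,\alpha\wedge\beta$ and $\dd\alpha=-v\,\alpha\wedge\beta$, that is,
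\[
u=\frac{\Div(\sgrad_\q z)}{\Delta_z},\qquad v=\frac{\Div(\sgrad_\p z)}{\Delta_z}.
\]
Finally, $v\,\dd\beta-u\,\dd\alpha=\gamma\wedge\gamma=0$. Therefore
\[
\Theta=-2\,\dd\gamma=2\,(\dd u\wedge\alpha-\dd v\wedge\beta)
=2\bigl(\{z,u\}_\p-\{z,v\}_\q\bigr)\,\dd x\wedge\dd y
\]
on the surface, by \eqref{slice}. This is the required term of \eqref{formula}. \qed

\begin{remark}
The argument explains the two cancellations in the original computation. The integrating factors disappear because the first two equations in \eqref{structure} determine $\gamma$ from $\alpha,\beta$ alone: the difference of two solutions is a multiple of both $\alpha$ and $\beta$, hence zero. The cancellation of the products of divergences is the identity $\gamma\wedge\gamma=0$.
\end{remark}

\begin{remark}
Every constant linear combination $\omega$ of $\alpha,\beta$ satisfies $\dd\omega=\gamma\wedge\omega$. Hence $\Theta$ depends only on the pencil. One also recovers the fact that flatness is equivalent to $\Theta=0$, by the following argument from \cite{Turiel}. In coordinates where $\PP,\QQ$ are constant, $\gamma=0$. Conversely, if $\Theta=0$, then locally $\gamma=\dd\varphi$, and the forms $e^{-\varphi}\alpha$, $e^{-\varphi}\beta$ are closed. Write them as $\dd x',\dd y'$, and find $z'$ by one integration so that $e^{-\varphi}\Omega=\dd x'\wedge\dd y'\wedge\dd z'$. By \eqref{bracket}, both brackets are constant in the coordinates $x',y',z'$.
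\end{remark}

\section{Proof of Theorem \ref{conn}}\label{proofconn}
We return to forms on the $3$-manifold and write $(\nabla\omega)(X,Y)=(\nabla_X\omega)(Y)$. Recall that $\nabla$ is torsion-free if and only if $\dd\omega=2\Alt\nabla\omega$ for all $1$-forms $\omega$, and that it is enough to check this on a coframe.

For any connection, $\nabla\Omega=\tau\otimes\Omega$ with some $1$-form $\tau$. Contraction with $\Omega$ is an isomorphism taking $\PP,\QQ$ to $\alpha,\beta$. By the Leibniz rule, $\nabla$ is therefore compatible with the pair if and only if
\begin{equation}\label{compatible}
\nabla\alpha=\tau\otimes\alpha,\qquad\nabla\beta=\tau\otimes\beta .
\end{equation}

For the first assertion, complete $f,g$ to coordinates $f,g,s$ and write $\Omega=r\,\alpha\wedge\beta\wedge\dd s$. With $t=\int r\,\dd s$ we have $\Omega=\alpha\wedge\beta\wedge\dd t$. Let $T$ be the vector field with $\alpha(T)=\beta(T)=0$ and $\dd t(T)=1$. For an arbitrary constant $c$, define a connection on the coframe $\alpha,\beta,\dd t$ by
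\begin{gather*}
\nabla\alpha=\gamma\otimes\alpha,\qquad \nabla\beta=\gamma\otimes\beta,\\
\nabla\dd t=\gamma(T)\,\dd t\otimes\dd t-\gamma\otimes\dd t-\dd t\otimes\gamma+c\,\alpha\otimes\alpha .
\end{gather*}
It is torsion-free by \eqref{structure} and the symmetry of $\nabla\dd t$. Since $(\nabla_X\dd t)(T)=-\gamma(X)$, we get $\tau=\gamma+\gamma-\gamma=\gamma$. So \eqref{compatible} holds for every $c$.

For the second assertion, let $\nabla$ be any compatible torsion-free connection. Alternating \eqref{compatible} gives $\dd\alpha=\tau\wedge\alpha$ and $\dd\beta=\tau\wedge\beta$, so $\tau=\gamma$ by uniqueness. The operator $R(X,Y)$ therefore multiplies $\Omega$ by $\dd\gamma(X,Y)$. It also acts on top-degree forms as $-\tr R(X,Y)$. Taking the trace of the first Bianchi identity, we obtain
\[
\Ric(X,Y)-\Ric(Y,X)=-\tr R(X,Y)=\dd\gamma(X,Y).
\]
Hence $\Theta=-2\,\dd\gamma=-4\Alt\Ric$. \qed

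\begin{thebibliography}{99}
\bibitem{Magri} F.~Magri. A simple model of the integrable Hamiltonian equation. \emph{J. Math. Phys.} 19 (1978), 1156--1162.

\bibitem{GD} I.~M.~Gelfand and I.~Ya.~Dorfman. Hamiltonian operators and algebraic structures related to them. \emph{Funct. Anal. Appl.} 13 (1979), 248--262.

\bibitem{GZ} I.~M.~Gelfand and I.~Zakharevich. Webs, Veronese curves, and bihamiltonian systems. \emph{J. Funct. Anal.} 99 (1991), 150--178.

\bibitem{Iz} A.~Izosimov. Curvature of Poisson pencils in dimension three. \emph{Differential Geom. Appl.} 31 (2013), 557--567. arXiv:1212.3298.

\bibitem{GN} H.~G\"umral and Y.~Nutku. Poisson structure of dynamical systems with three degrees of freedom. \emph{J. Math. Phys.} 34 (1993), 5691--5723.

\bibitem{Blaschke} W.~Blaschke. \emph{Einf\"uhrung in die Geometrie der Waben}. Birkh\"auser, 1955.

\bibitem{PP} J.~V.~Pereira and L.~Pirio. \emph{An invitation to web geometry}. arXiv:1107.0595.

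\bibitem{Cerveau} D.~Cerveau. Pinceaux lin\'eaires de feuilletages sur $\mathbb{CP}(3)$ et conjecture de Brunella. \emph{Publ. Mat.} 46 (2002), 441--451.

\bibitem{Iz2} A.~Izosimov. Flat bi-Hamiltonian structures and invariant densities. arXiv:1302.2931.

\bibitem{Turiel} F.-J.~Turiel. Flatness of generic Poisson pairs in odd dimension. arXiv:1501.03932.

\bibitem{GL} V.~V.~Goldberg and V.~V.~Lychagin. On the Blaschke conjecture for 3-webs. arXiv:math/0411460.
\end{thebibliography}

\end{document}
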